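# Borel summation of the chord diagram expansions of Dyson–Schwinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hihn and Yeats proved that a series over decorated connected chord diagrams is the *formal* solution of a family of Dyson–Schwinger equations. Later work gave formal expansions for systems with several insertion places. We show that these generally divergent series determine actual solutions. For systems with an invariant charge, a nonzero one-loop beta function and exponentially decaying kernels, the series is Borel summable in the two imaginary directions. Its sum is the unique weakly coupled solution of the integral equation at all momenta. The Borel transform is holomorphic on the rescaled strip of convergence of the Mellin transforms, and both the strip and the two directions are optimal. We also give a criterion for summability in other directions, and find the large-order asymptotics of the Hihn–Yeats series for general kernels with a dominant simple pole.

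## 1. Introduction

### 1.1 The equations

Let $I$ be a finite set and $P=\bigsqcup_{j\in I}P_j$ a set of *primitives*. Each $p\in P$ carries:

- an integer weight $w_p\ge1$, with finitely many primitives of each weight;
- a finite nonempty set $E_p$ of insertion places, with exponents $\mu_e\in\mathbb C^I$ for $e\in E_p$;
- a power series $A_p(\rho)=\sum_\alpha a_{p,\alpha}\rho^\alpha$ in $(\rho_e)_{e\in E_p}$, the Mellin transform of $p$ with its overall pole removed.

Write $G^\mu=\prod_jG_j^{\mu_j}$. The general single-scale Dyson–Schwinger system is

$$\partial_LG_j(x,L)=\sum_{p\in P_j}x^{w_p}A_p(\partial_y)\prod_{e\in E_p}G(x,L+y_e)^{\mu_e}\Big|_{y=0},\qquad G_j(x,0)=1.\tag{1}$$

It has a unique solution with $G_j\in\mathbb C[L][[x]]$. The anomalous dimension is $\gamma(x)=\partial_LG(x,0)$.

The **Hihn–Yeats equation** is the case $|I|=1$ with one primitive of each weight $k$, having one insertion place of exponent $1+sk$. In the notation of [HY], $A_k(\rho)=-\rho F_k(-\rho)$, and our $s$ is the negative of theirs.

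### 1.2 Previous results

Extending Marie and Yeats [MY], Hihn and Yeats [HY] expanded the formal solution of their equation over chord diagrams. Balduf, Cantwell, Ebrahimi-Fard, Nabergall, Olson-Harris and Yeats [B+] treated non-integer exponents and systems, using tubings of rooted trees. The most general result is that of Olson-Harris and Yeats [OY], who solved all systems (1) by tubings. All of these are identities of formal power series.

Analytic results concern special kernels.

- Take one primitive with one insertion place, $s=-2$, and $A$ the reciprocal of a polynomial. Then $\gamma$ satisfies an ordinary differential equation, and the summability theory of such equations [Co] becomes available. Particular cases were studied in [BK, BD, BDM]. Borinsky, Dunne and Yeats [BDY] studied the large-order behaviour of this family for positive rational roots.
- For the Wess–Zumino kernel, Bellon and Clavier [BC] analysed the singularities in the Borel plane. Starting from their results, Clavier [Cl] derived Borel–Écalle summability of the two-point function.
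- Growth estimates after reduction to geometric-series kernels appear in [Y].

To my knowledge there is no previous summability theorem for general kernels, even for the Hihn–Yeats equation. Nor do I know a general theorem that the sum solves the integral equation.

### 1.3 New results

Section 2 writes the formal solution of (1) as a chord diagram series (3). For Theorems A–C we assume the following.

- **(S1)** There is an invariant charge: for some $s\in\mathbb C^I$, we have $\sum_{e\in E_p}\mu_e=\mathbf 1_j+w_ps$ for all $p\in P_j$. Here $\mathbf 1_j$ is the $j$th unit vector.
- **(S2)** All but finitely many primitives have one insertion place.
- **(S3)** The one-loop coefficient $b=s\cdot a$ is nonzero, where $a=[x]\gamma$.

These hold for every Hihn–Yeats equation with $sA_1(0)\neq0$.

To make (1) an integral equation, the $A_p$ must be transforms of kernels. For $S\subseteq E_p$ write $\rho^S=\prod_{e\in S}\rho_e$ and $\partial_y^S=\prod_{e\in S}\partial_{y_e}$. Let $\Delta\ni0$ be an open real interval.

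**(K)** The exponents are real, and there are real signed measures $K_{p,S}$ on $\mathbb R^{E_p}$ with

$$A_p(\rho)=\sum_{S\subseteq E_p}\rho^S\int e^{\rho\cdot y}K_{p,S}(dy).$$

For each $\eta\in\Delta$ there is $r>0$ such that $\sum_{p,S}r^{w_p}\int\max_ee^{\eta y_e}\,|K_{p,S}|(dy)<\infty$.

The integral equation underlying (1) is then

$$\partial_LG_j(L)=\sum_{p\in P_j}x^{w_p}\sum_S\int\partial_y^S\prod_eG(L+y_e)^{\mu_e}\,K_{p,S}(dy),\qquad G_j(0)=1.\tag{2}$$

A solution is a $C^1$ map $\mathbb R\to(\mathbb C^*)^I$. Its powers are defined by the continuous logarithm that vanishes at $L=0$.

For a real Hihn–Yeats equation, (K) holds as soon as the $A_k$ are holomorphic on the strip $\operatorname{Re}\rho\in\Delta$ and satisfy a bound $|A_k|\le M^k$ on each closed substrip. It also holds for the two-place Wess–Zumino kernel. Both facts are proved in Section 6.

The Borel transform of $f=\sum_{n\ge0}f_nx^n$ is $\hat f(\zeta)=\sum_{n\ge1}f_n\zeta^{n-1}/(n-1)!$.

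**Theorem A.** *Assume (S1)–(S3) and (K), and let $G$ be the chord diagram series (3).*

1. *For every real $L$, the series $\hat G_j(\zeta,L)$ and $\hat\gamma_j(\zeta)$ converge near $0$ and extend holomorphically to the strip $\operatorname{Re}(b\zeta)\in\Delta$. They have exponential type when $\operatorname{Re}(b\zeta)$ stays in a compact subset of $\Delta$.*

2. *There is $R$, independent of $L$, such that the Borel sums*
$$G_j^\pm(x,L)=1+\int_0^{\pm i\infty}e^{-\zeta/x}\,\hat G_j(\zeta,L)\,d\zeta$$
*converge on the discs $\mp\operatorname{Im}(1/x)>R$. They solve (2) for all real $L$, with absolutely convergent sums and integrals. The Borel sum of $\gamma$ is $\partial_LG^\pm(x,0)$.*

3. *There is $\varepsilon>0$ such that, on these discs, $G^\pm$ is the unique solution of (2) satisfying $|xG^s|\le\varepsilon^2$ and $|\partial_L\log G|\le\varepsilon$ on $\mathbb R$. For real $x\ne0$ there is no such solution.*

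4. *For some such system, both edges of the strip are natural boundaries of $\hat\gamma$. So in general the strip cannot be enlarged, and no other direction of summation is possible.*

Part 1 proves, for these equations, the renormalon-free region predicted by physical arguments [tH]. The last assertion of part 3 reflects the Landau pole.

More information on the $A_p$ gives more directions. By a *keyhole* we mean a set

$$\Sigma=\{|\rho|<\delta\}\cup\{0<|\rho|<\ell,\ |\arg\rho-\theta|<\beta\},\qquad \delta>0,\quad 0<\beta<\pi/2,\quad 0<\ell\le\infty.$$

A *smaller* keyhole has strictly smaller $\delta,\beta,\ell$, except that $\ell=\infty$ is kept.

**Theorem B.** *Assume (S1)–(S3), with complex data allowed. Suppose each $A_p$ is holomorphic on $\Sigma^{E_p}$, and $\sum_pr^{w_p}\sup|A_p|<\infty$ for some $r>0$. Then $\hat\gamma$ is holomorphic on $b^{-1}\Sigma$. It has exponential type on $b^{-1}\Sigma'$ for every smaller keyhole $\Sigma'$. In particular, if $\ell=\infty$, then $\gamma$ is Borel summable in direction $\theta-\arg b$.*

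For example, take a real Hihn–Yeats equation with finitely many nonzero $A_k$. Suppose they are meromorphic, have only real poles, and are bounded on closed non-real sectors. Then $\gamma$ is summable in every non-real direction, so its lateral Borel sums exist for small real $x$.

The third theorem addresses the question about asymptotics raised at the end of [HY].

**Theorem C.** *Consider the Hihn–Yeats equation with $s\in\mathbb C$ and $b=sa\ne0$. Suppose that, for some $0<|\rho_0|<\rho_1$,*

$$A_k(\rho)=\frac{r_k}{1-\rho/\rho_0}+\sum_{l\ge0}c_{k,l}\rho^l,\qquad |r_k|\le M^k,\quad|c_{k,l}|\le M^k\rho_1^{-l}.$$

*Write $\gamma=\sum\gamma_nx^n$. There is a constant $\Lambda$ such that*

$$\gamma_n=\Big(\frac b{\rho_0}\Big)^n\Gamma(n+\sigma)\big(\Lambda+O(1/n)\big),\qquad \sigma=\frac{a+(1+s)r_1+\rho_0\gamma_2/a}{b},$$

*where $a=A_1(0)$ and $\gamma_2=A_2(0)+(1+s)aA_1'(0)$.*

*Suppose in addition that $s\le-1$ and $\rho_0<0$, that all $r_k$ and all Taylor coefficients of the $A_k(-\rho)$ are nonnegative, and that $(1+sk)r_k\ne0$ for some $k$. Then $\Lambda>0$.*

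As checks, take one primitive and $s=-2$. The kernel $1/(1+\rho)$ gives $2^n\Gamma(n+\frac12)$, the growth of the number of connected chord diagrams. The kernel $1/((1-2\rho)(1-3\rho)(1-6\rho))$ gives $\sigma=23/12$, the known exponent for $\phi^3$ theory [BDM].

We do not treat $b=0$, or continuation to other sheets of the Borel plane.

## 2. The chord diagram series

This section gives the chord diagram counterpart of the tubing expansion of [OY]. The short proof uses ideas from [B+, OY].

A rooted chord diagram is a perfect matching of points on a line. Let $C',C''$ be connected diagrams and $1\le k\le2|C''|-1$. Form $C'\circ_kC''$ by placing the first endpoint of $C'$ before $C''$, and all its other endpoints in the $k$th gap of $C''$. Every connected diagram with at least two chords arises in exactly one way. This is the root-share decomposition [MY, HY].

Define a plane rooted tree $t(C)$ whose vertices are the chords of $C$. A single chord gives a single vertex. A plane tree with $n$ vertices has $2n-1$ slots for a new child, which we number in depth-first order. To obtain $t(C'\circ_kC'')$, graft $t(C')$ into slot $k$ of $t(C'')$.

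Iterating the decomposition on the right factor gives

$$C=C_1\circ_{k_1}\big(C_2\circ_{k_2}(\cdots(C_n\circ_{k_n}c_0))\big),$$

where the chord $c_0$ is the root of $t(C)$. Call $C_1,\dots,C_n$ the *blocks* of $c_0$. Repeating this inside each block assigns a possibly empty list of blocks to every chord $c$. Each block of $c$ lies in the subtree of one child of $c$.

A *decoration* assigns a primitive $p(c)$ to every chord. It also assigns to every $c\ne c_0$ a place $e(c)$ of the primitive of its parent. Let

- $n(c)$ be the number of children of $c$;
- $n_{e,j}(c)$ be the number of those children with place $e$ and primitive in $P_j$;
- $\alpha_e(c)$ be the number of blocks of $c$ lying in subtrees of children with place $e$.

With $\mu^{\underline n}$ the falling factorial, put $\|C\|=\sum_cw_{p(c)}$ and

$$\omega(C)=\prod_c\frac1{n(c)!}\prod_{e,j}\mu_{e,j}^{\underline{n_{e,j}(c)}},\qquad a^{(k)}_{p,\alpha}=\frac{\alpha!}{|\alpha|!}\,[\rho^\alpha]\Big(\sum_e\rho_e\Big)^{k-1}A_p(\rho).$$

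**Proposition 1.** *The formal solution of any system (1) is*

$$G_j=1+\sum_{k\ge1}\frac{L^k}{k!}\sum_{C:\ p(c_0)\in P_j}x^{\|C\|}\,\omega(C)\,a^{(k)}_{p(c_0),\alpha(c_0)}\prod_{c\ne c_0}a^{(1)}_{p(c),\alpha(c)},\tag{3}$$

*where $C$ runs over decorated rooted connected chord diagrams.*

*Proof.* Let $t$ be a decorated plane tree with root primitive $p$, and let $t_v$ be its subtree at $v$. Define polynomials recursively by

$$F_t(y)=\prod_{c\text{ child of the root}}f_{t_c}(y_{e(c)}),\qquad f_t'(L)=(A_p(\partial)F_t)(L,\dots,L),\qquad f_t(0)=0.$$

The binomial series shows that $G_j=1+\sum_tx^{\|t\|}\omega(t)f_t$, summed over trees with root primitive in $P_j$.

Put $g(t)=f_t'(0)$ and $f_\emptyset=1$. We claim that $f_t'=\sum_{v\in t}g(t_v)f_{t\setminus t_v}$. If this holds for smaller trees, then

$$\partial_{y_e}F_t=\sum_vg(t_v)F_{t\setminus t_v},\tag{4}$$

where $v$ runs over the subtrees of the children with place $e$. Summing over $e$ and applying $A_p(\partial)$ gives $f_t''=\sum_{v\ne\text{root}}g(t_v)f'_{t\setminus t_v}$. Integrating from $0$ proves the claim.

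By the definition of $a^{(k)}_{p,\alpha}$,

$$f_t^{(k)}(0)=\sum_{\text{words }e_1\cdots e_n}a^{(k)}_{p,\alpha}\,\partial_{y_{e_n}}\cdots\partial_{y_{e_1}}F_t(0),$$

where $\alpha$ is the content of the word. Also, $F_t(0)$ is $1$ for a single vertex and $0$ otherwise. By (4), $f_t^{(k)}(0)$ is therefore the sum of $a^{(k)}_{p,\alpha}\,g(t_1)\cdots g(t_n)$ over all ways of successively pruning subtrees $t_1,\dots,t_n$ until only the root remains.

A diagram with $t(C)=t$ is the same thing as such a pruning sequence together with blocks satisfying $t(C_m)=t_m$. Induction on the size of $t$ gives (3). ∎

By uniqueness of the formal solution, (3) equals the series of [HY], [B+] or [OY] whenever those apply.

We also need the standard renormalization group equation. Assume (S1). Then $G(x,L+u)$ and the componentwise product $G(x,L)\,G(xG(x,L)^s,u)$ both satisfy the differential equation in (1) with respect to $u$. They agree at $u=0$, so they agree order by order in $x$. Differentiating at $L=0$ gives, for every $\mu$,

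$$\partial_LG^\mu=\big(\mu\cdot\gamma+(s\cdot\gamma)\,x\partial_x\big)G^\mu.\tag{5}$$

## 3. Proof of Theorem A

We cut the equation off to a bounded interval of $L$. The cut-off solution is holomorphic in $1/x$ outside a fixed-width neighbourhood of a real segment, so its Borel transform is entire. Moving the cutoff changes the solution by an exponentially small amount, and we sum these changes in the Borel plane.

Contraction in an exponentially weighted norm is borrowed from centre manifold theory; see [FS] for nonlocal equations.

### Step 1. A contraction

Fix $\eta_-<0<\eta_+$ in $\Delta$. Put

$$h(L)=\max(\eta_-L,\eta_+L),\qquad J_T=\{h\le T\}\quad(T=1,2,\dots),\qquad J_\infty=\mathbb R.$$

The function $h$ is subadditive. Write $|y|=\max_e|y_e|$. Since $\Delta$ is open, (K) gives $r,\eta>0$ with

$$\sum_{p,S}w_p^2\,r^{w_p}\int\exp\big(\max_eh(y_e)+\eta|y|\big)\,|K_{p,S}|(dy)<\infty.\tag{6}$$

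Throughout, $\varepsilon>0$ is sufficiently small. In Steps 1–3, constants $C$ and implied constants are independent of $\varepsilon,T,x,L$.

Choose a place $e_p$ in each primitive. Set $\kappa_e=\mu_e-w_ps$ if $e=e_p$, and $\kappa_e=\mu_e$ otherwise. By (S1), $\sum_e\kappa_e=\mathbf 1_j$ for $p\in P_j$. By (S2), $|E_p|$ and $|\kappa_e|$ are bounded, and $\prod_e(1+|\mu_e|)=O(w_p)$.

In terms of $\varphi=\partial_L\log G$ and $X=xG^s$, equation (2) becomes

$$X(L)=x+\int_0^LX\,s\cdot\varphi,\qquad\varphi=\Phi[X,\varphi],$$

where

$$\Phi_j[X,\varphi](L)=\sum_{p\in P_j}\sum_S\int X(L+y_{e_p})^{w_p}\prod_{e\in S}\big(\mu_e\cdot\varphi(L+y_e)\big)\exp\Big(\sum_e\kappa_e\cdot\!\int_L^{L+y_e}\!\varphi\Big)K_{p,S}(dy).$$

Let $\mathcal U$ be the set of pairs of Borel functions on $\mathbb R$ with $|X|\le\varepsilon^2$ and $|\varphi|\le\varepsilon$ everywhere. It is complete for the norm

$$N(X,\varphi)=\|X\|+\varepsilon\|\varphi\|,\qquad\|f\|=\sup_Le^{-h(L)}|f(L)|.$$

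For $T\le\infty$ define

$$M_T(X,\varphi)=\Big(x+\int_0^LX\,s\cdot\varphi,\ \ 1_{J_T}\Phi[X,\varphi]\Big).$$

On $\mathcal U$ the exponential in $\Phi$ has modulus at most $e^{C\varepsilon|y|}$. So (6) gives $|\Phi|\le C\varepsilon^2<\varepsilon$.

Let $\delta$ denote the difference of a quantity at two points of $\mathcal U$. For $t$ between $0$ and $y_e$ we have $|\delta f(L+t)|\le e^{h(L)+h(y_e)}\|\delta f\|$. Changing one factor of the integrand at a time and using (6), we obtain

$$\|\delta\Phi\|\le C\big(\|\delta X\|+\varepsilon^2\|\delta\varphi\|\big).\tag{7}$$

Since $|\int_0^Le^h|\le Ce^{h(L)}$, the first component of $M_T$ changes in norm by at most $C(\varepsilon\|\delta X\|+\varepsilon^2\|\delta\varphi\|)$. Hence **$M_T$ has Lipschitz constant at most $C\varepsilon\le\frac12$ on $\mathcal U$**.

In particular, $M_T$ has at most one fixed point in $\mathcal U$. Fixed points for parameters $x$ and $x'$ are at distance at most $2|x-x'|$. The map need not preserve $\mathcal U$, so existence requires an a priori estimate.

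### Step 2. The running coupling

**Lemma 2.** *There is a real constant $c$ with the following property. Let $(X,\varphi)\in\mathcal U$ be a fixed point of $M_T$, with $T\le\infty$ and $x\ne0$. Put $z=1/X$ and $d(L)=\operatorname{dist}(L,\mathbb R\setminus J_T)$. Then, almost everywhere on $J_T$,*

$$z'=-b-\frac cz+O\Big(\frac1{|z|^2}+\frac1{|z|(1+d)^2}\Big).\tag{8}$$

*In particular, $z'=-b+O(\varepsilon^2)$.*

*Proof.* We have $X=x\exp\int_0^Ls\cdot\varphi$, so $X$ never vanishes. Fix $L$ and put $\xi=|X(L)|$. Write $O^*(u)$ for a quantity bounded by $Cu(1+|t|)^Ce^{C\varepsilon|t|}$, with $y$ in place of $t$ where appropriate. By (6), such bounds can be integrated against the kernels.

First, $X(L+t)=O^*(\xi)$. So for $m=1,2,3$, the primitives of weight at least $m$ contribute $O(\xi^m)$ to $\Phi(L)$. The case $m=1$ gives $|\varphi|\le C|X|$ everywhere. Consequently

$$\varphi(L+t)=O^*(\xi),\qquad X(L+t)=X(L)+O^*(\xi^2).$$

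Each of the finitely many terms of $\Phi(L)$ with $w_p\le2$ equals

$$X(L)^{w_p}\int\prod_{e\in S}\big(\mu_e\cdot\varphi(L+y_e)\big)\,e^Y\,K_{p,S}(dy),\qquad Y=\sum_e\mu_e\cdot\int_L^{L+y_e}\varphi.\tag{9}$$

Here $|Y|\le C\varepsilon|y|$ and $Y=O^*(\xi)$. It follows that $\varphi=aX+O(|X|^2)$ on $J_T$.

If $L+t\notin J_T$, then $\varphi(L+t)=0$ and $|t|\ge d(L)$. Therefore, for all $t$,

$$\varphi(L+t)=aX(L)+O^*\big(\xi^2+\xi(1+d)^{-2}\big).$$

Insert this into (9), using $e^Y=1+Y+O^*(\xi^2)$. For $L\in J_T$ we get

$$s\cdot\varphi=bX+cX^2+O\big(\xi^3+\xi^2(1+d)^{-2}\big),$$

where

$$c=\sum_js_j\Big(\sum_{p\in P_j,\,w_p=2}A_p(0)+\sum_{p\in P_j,\,w_p=1}\ \sum_e(\mu_e\cdot a)\,\partial_{\rho_e}A_p(0)\Big)\in\mathbb R.$$

Since $z'=-z\,s\cdot\varphi$ and $|z|\ge\varepsilon^{-2}$, the lemma follows. ∎

### Step 3. The cut-off solutions

**Lemma 3.** *There is $R_0=R_0(\varepsilon)$, independent of $T<\infty$, with the following property. Put*

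$$Q_T=\{z:\operatorname{dist}(z,(1+\varepsilon)bJ_T)\le R_0\},\qquad U_T=\{0\}\cup\{x\ne0:1/x\notin Q_T\}.$$

*For $x\in U_T$, the map $M_T$ has a fixed point $u_T=(X_T,\varphi_T)\in\mathcal U$, holomorphic in $x$. On $U_{T+1}$,*

$$N(u_{T+1}-u_T)\le\varepsilon e^{-T}.\tag{10}$$

*Proof.* Suppose a fixed point in $\mathcal U$ has $|X(L_*)|=\varepsilon^2$ for some $L_*\in J_T$. We show that $1/x\in Q_T$.

By Lemma 2, $\operatorname{Re}z$ is monotone on $J_T$ with speed at least $|b|/2$. Also $|z|\ge1$. Thus

$$\int_{J_T}|z|^{-2}\,dL\le\frac2{|b|}\int_{\mathbb R}\frac{dv}{\max(1,v^2)}=\frac8{|b|},\qquad\int_{J_T}(1+d)^{-2}\,dL\le2.$$

Because $b$ and $c$ are real, (8) gives

$$(\operatorname{Im}z)'=c\,|z|^{-2}\operatorname{Im}z+O\big(|z|^{-2}+(1+d)^{-2}\big).$$

Gronwall's inequality, started at $L_*$, yields $|\operatorname{Im}z(0)|\le C(1+\varepsilon^{-2})$. Moreover,

$$\operatorname{Re}z(0)=\operatorname{Re}z(L_*)+bL_*\big(1+O(\varepsilon^2)\big).$$

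So $1/x=z(0)\in Q_T$ for a suitable $R_0$.

Now let $V\subseteq U_T$ be the set of $x$ for which a fixed point exists in $\mathcal U$. It contains $0$. It is closed in $U_T$, by completeness and the Lipschitz dependence on $x$.

To see that $V$ is open, let $\mathcal E_T$ be the following Banach space of pairs. The function $X$ is continuous, and constant on each component of $\mathbb R\setminus J_T$. The function $\varphi$ is bounded, Borel, and zero off $J_T$. On $\mathcal E_T$ the norm $N$ is equivalent to the supremum norm.

For $x\in V$, the fixed point lies in the interior of $\mathcal U\cap\mathcal E_T$, by the estimate above and the bound $|\Phi|\le C\varepsilon^2$. On this interior, $M_T$ is a holomorphic map into $\mathcal E_T$ whose derivative has norm at most $\frac12$. The implicit function theorem shows that $V$ is open and $u_T$ is holomorphic. As $U_T$ is connected, $V=U_T$.

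Finally, for $T<T'\le\infty$ and $u\in\mathcal U$, the pairs $M_{T'}u$ and $M_Tu$ differ only in the second component, and only where $h>T$. Hence

$$N(M_{T'}u-M_Tu)\le C\varepsilon^3e^{-T}.\tag{11}$$

Together with the Lipschitz constant $\frac12$, this gives (10). ∎

### Step 4. Removing the cutoff

From now on constants may depend on $\varepsilon$. Put $R=R_0+1$ and $G_T=\exp\int_0^L\varphi_T$, taken componentwise.

If $|\operatorname{Im}(1/x)|>R$, then $x\in U_T$ for all $T$. By (10) and (11), $u_T$ converges to a fixed point $(X,\varphi)\in\mathcal U$ of $M_\infty$.

The function $X$ is continuous. By (7), $\psi\mapsto\Phi[X,\psi]$ is a contraction of $\{|\psi|\le\varepsilon\}$ into itself. It preserves continuity, by dominated convergence, so $\varphi$ is continuous. Thus $G_\infty=\exp\int_0^L\varphi$ solves (2), with absolute convergence by (6).

Next we show that each Taylor coefficient of $\varphi_T$ at $x=0$ converges to the corresponding coefficient of the formal series $\partial_L\log G$. Substitute $X_T=x\exp\int_0^Ls\cdot\varphi_T$ into $\varphi_T=1_{J_T}\Phi$ and extract $[x^n]$. Cauchy's formula and (6) allow this under the integral sign.

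The result expresses $[x^n]\varphi_T(L)$ as $1_{J_T}(L)$ times a finite sum of kernel integrals. The integrands are polynomials in the lower coefficients and their integrals from $0$, evaluated at $L$ and at the $L+y_e$. By induction on $n$, the coefficients are bounded by polynomials in $|L|$, uniformly in $T$. By dominated convergence, they converge pointwise to the solution of the same recursion without cutoff.

On polynomials the kernels act as $A_p(\partial_y)$, so this limiting recursion is the one defined by (1). It follows also that the Taylor coefficients of $G_T$ converge to those of (3).

### Step 5. The Borel transform

Fix $L$. Let $f_T(x)$ be a component of $G_T(x,L)$ or of $\varphi_T(x,0)$. Let $f$ be the corresponding component of the formal series $G(x,L)$ or $\gamma(x)$.

Set $g_1=f_1-f_1(0)$ and $g_T=f_T-f_{T-1}$ for $T\ge2$. Then $g_T$ is holomorphic on $U_T$ and vanishes at $0$. By (10), $|g_T|\le C_Le^{-T}$.

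Let $\Gamma_T$ be the positively oriented curve at distance $1$ from $Q_T$. It has length $O(T)$. Expanding at infinity gives Pólya's formula

$$\hat g_T(\zeta)=\frac1{2\pi i}\oint_{\Gamma_T}e^{z\zeta}g_T(1/z)\,dz.\tag{12}$$

Every $z\in\Gamma_T$ has the form $(1+\varepsilon)bt+v$ with $t\in J_T$ and $|v|\le R$. Suppose $\operatorname{Re}(b\zeta)\in(1-\varepsilon)[\eta_-,\eta_+]$. Then $t\operatorname{Re}(b\zeta)\le(1-\varepsilon)h(t)\le(1-\varepsilon)T$, and so

$$|\hat g_T(\zeta)|\le C_L\,T\,e^{-\varepsilon^2T}\,e^{R|\zeta|}.\tag{13}$$

Hence $\sum_T\hat g_T$ converges locally uniformly on this strip, and the sum is bounded by $C_Le^{R|\zeta|}$. By Step 4, its Taylor series at $0$ is $\hat f$. We may take $\eta_\pm$ arbitrarily near the ends of $\Delta$ and then $\varepsilon$ arbitrarily small. This proves **part 1**.

Now fix one choice of $\eta_\pm$ and $\varepsilon$. If $\mp\operatorname{Im}(1/x)>R$, then (12) and Cauchy's formula give

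$$\int_0^{\pm i\infty}e^{-\zeta/x}\hat g_T(\zeta)\,d\zeta=\frac1{2\pi i}\oint_{\Gamma_T}\frac{g_T(1/z)}{1/x-z}\,dz=g_T(x).$$

By (13) we may sum over $T$. So the Borel sum of $f$ is $\lim f_T$. Thus $G^\pm=G_\infty$, and the Borel sum of $\gamma$ is $\varphi(0)$. This proves **part 2**.

A solution satisfying the bounds in part 3 is a fixed point of $M_\infty$ in $\mathcal U$, and is therefore unique. For real $x\neq0$, uniqueness and complex conjugation would make it real. Lemma 2 would then force the real function $z=1/X$ to cross zero, which is impossible. This proves **part 3**.

### Step 6. Sharpness

Let $K=\sum_{m\ge0}e^{-2^m}(\delta_{2^m}+\delta_{-2^m})$, and consider

$$\partial_LG_1=x,\qquad\partial_LG_2(L)=x\,G_2(L)\int G_1(L+y)^{-1}K(dy).$$

This system satisfies all the hypotheses, with $s=(-1,0)$, $b=-1$ and $\Delta=(-1,1)$. Since $G_1=1+xL$, the second component of $\gamma$ is $\sum_nx^{n+1}\int(-y)^nK(dy)$. Its Borel transform is

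$$\int e^{-\zeta y}K(dy)=\sum_{m\ge0}\big(e^{-2^m(1+\zeta)}+e^{-2^m(1-\zeta)}\big).$$

The series $\sum_mq^{2^m}$ has the unit circle as its natural boundary. So both lines $\operatorname{Re}\zeta=\pm1$ are natural boundaries. This proves **part 4**. ∎

## 4. Proof of Theorem B

We use the resolvent of the renormalization group operator. This extends the pole-by-pole equations of Bellon [Be], and is related to the contour representation in [BC].

**The formal equation.** Put $\psi=\gamma/x$ and $\Theta=x^2\partial_x$. Choose a place $e_p$ in each primitive. Let $m_e=w_p-1$ for $e=e_p$, and $m_e=0$ otherwise. The vectors $\nu_e=\mu_e-m_es$ are bounded, by (S1) and (S2).

By (5), $\partial_L$ acts on $x^{m_e}G^{\mu_e}$ as

$$D_e=x\,\nu_e\cdot\psi+(s\cdot\psi)\,\Theta.$$

Setting $L=0$ in (1) therefore gives

$$\psi_j=\sum_{p\in P_j}\sum_\alpha a_{p,\alpha}\prod_e\big(D_e^{\alpha_e}x^{m_e}\big).\tag{14}$$

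The coefficient of $x^n$ on the right involves only lower coefficients of $\psi$. So (14) has a unique formal solution.

Choose a keyhole $\Sigma''$ strictly between $\Sigma'$ and $\Sigma$. Let $\Gamma=\partial\Sigma''$, positively oriented, and let $\Omega=b^{-1}\Sigma'$. Then $|\rho|$ is bounded below on $\Gamma$, and

$$|\rho-b\zeta|\ge C^{-1}(|\rho|+|\zeta|)\qquad(\rho\in\Gamma,\ \zeta\in\Omega).\tag{15}$$

We have $D_ex^{m_e}=x^{m_e+1}\mu_e\cdot\psi$. Group the terms of (14) by $S=\{e:\alpha_e>0\}$. The right side becomes

$$\Psi_j(\psi)=\sum_{p\in P_j}\sum_S\prod_{e\notin S}x^{m_e}\int_{\Gamma^S}A_p(\rho_S,0)\prod_{e\in S}\Big[(\rho_e-D_e)^{-1}\big(x^{m_e+1}\mu_e\cdot\psi\big)\Big]\frac{d\rho_e}{2\pi i\,\rho_e}.\tag{16}$$

To check this coefficientwise, expand $(\rho-D_e)^{-1}=\sum_n\rho^{-n-1}D_e^n$, which is legitimate because $D_e$ raises the order in $x$. Then apply Cauchy's formula. The integrands are $O(|\rho_e|^{-2})$ in each variable, so this is valid for unbounded $\Gamma$ too.

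**A Banach algebra.** For $R\ge1$, let $\mathcal B$ be the Banach space of series $f$ such that $\hat f$ is holomorphic on $\Omega$ and

$$\|f\|=|f_0|+\frac{4\pi}R\sup_{\zeta\in\Omega}(1+R^2|\zeta|^2)e^{-R|\zeta|}|\hat f(\zeta)|<\infty.$$

Norms of this kind are used in [CT]. Products correspond to convolutions along rays in the star-shaped set $\Omega$. Splitting the integral at $\tau/2$ shows that

$$\int_0^\tau\frac{dt}{(1+R^2t^2)(1+R^2(\tau-t)^2)}\le\frac{4\pi}{R(1+R^2\tau^2)}.$$

Hence $\|fg\|\le\|f\|\|g\|$. Also $\|x\|=4\pi/R$, and the coefficient functionals are continuous. Constants below are independent of $R$.

**The fixed point.** In the Borel plane, $\Theta$ is multiplication by $\zeta$. By (15), for $\rho\in\Gamma$,

$$\|(\rho-b\Theta)^{-1}\|\le C/|\rho|,\qquad\|\Theta(\rho-b\Theta)^{-1}\|\le C.$$

Consider the ball $\|\psi-a\|\le\varepsilon$ in $\mathcal B^I$, and the operator

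$$V_e=(D_e-b\Theta)(\rho-b\Theta)^{-1}=\big(x\,\nu_e\cdot\psi+s\cdot(\psi-a)\,\Theta\big)(\rho-b\Theta)^{-1}.$$

It is $C$-Lipschitz in $\psi$. Its norm is at most $C(\varepsilon+1/R)\le\frac12$ for small $\varepsilon$ and large $R$. Therefore

$$(\rho-D_e)^{-1}=(\rho-b\Theta)^{-1}(1-V_e)^{-1}$$

has norm and Lipschitz constant at most $C/|\rho|$.

The integrals in (16) thus converge in $\mathcal B$. The term $(p,S)$ has norm and Lipschitz constant at most

$$C\,w_p\sup|A_p|\ \|x\|^{w_p-1+|S|}.$$

The terms with $w_p=1$ and $S=\emptyset$ sum to the constant $a$. The bounds for all other terms sum to $O(1/R)$.

For large $R$, the map $\Psi$ is therefore a contraction of the ball into itself. Its fixed point solves (14), so it is $\gamma/x$. Hence $\gamma\in\mathcal B^I$, which is the required holomorphy and growth on $b^{-1}\Sigma'$. Smaller keyholes exhaust $\Sigma$, so the theorem follows. ∎

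## 5. Proof of Theorem C

Subscripts $n$ and $m$ on series denote coefficients in $x$. By (5), $\partial_L$ acts on $x^kG^{1+sk}$ as $D=\gamma\,(1+sx\partial_x)$. This gives the known equation $\gamma=\sum_kA_k(D)x^k$. Write $\gamma=u+q$, where

$$u=\sum_kr_kx^k+\rho_0^{-1}Du,\qquad q=\sum_{l\ge0}D^l\sum_kc_{k,l}x^k.\tag{17}$$

For $f$ without constant term,

$$(Df)_n=\sum_{m=1}^{n-1}\gamma_{n-m}(1+sm)f_m.$$

In particular $Dx=(1+s)x\gamma$. Put $\lambda=|b/\rho_0|$.

### Step 1. A bound up to a power of $n$

For $K\ge1$ define $W_2=1$ and $W_n=\lambda(K+n-3)W_{n-1}$. Uniformly in $K$,

$$n\sum_{m=2}^{n-2}W_mW_{n-m}\le20\,W_{n-1}/\lambda\qquad(n\ge4).\tag{18}$$

This is clear for $n=4$. For $n'=n-4\ge1$ and $2\le m\le n/2$, comparing factors gives

$$\frac{W_mW_{n-m}}{W_{n-2}}\le\Big(\frac{K+n'/2}{K+n'}\Big)^{m-2}.$$

So the sum in (18) is at most $4(K+n')W_{n-2}/n'$. Since $n\le5n'$, (18) follows.

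Fix $B\ge\max(1,|u_2|,|q_2|,B_0)$, where

$$B_0=\sum_{l\ge0}\rho_1^{-l}\Big(M^2|\rho_0|^l+M\big(1+|(1+s)a|\big)|\rho_0|^{l-1}\Big).$$

We show by induction that $|u_n|,|q_n|\le BW_n$ for all $n\ge2$, provided $K$ is large enough. Let $n\ge3$ and assume the bounds below $n$. Constants $C_B$ are independent of $K$ and $n$.

Suppose $f\in x^2\mathbb C[[x]]$ satisfies $|f_m|\le W_m$ for $2\le m<n$. By (18), for $3\le m\le n$ and large $K$,

$$|(Df)_m|\le(|b|m+C_B)W_{m-1}\le|\rho_0|W_m.\tag{19}$$

For large $K$ we also have $M^m\le M^2W_m$ and $|(Dx)_m|\le(1+|(1+s)a|)W_m$ for $2\le m\le n$. Separate the term $k=1$ in the formula for $q$ and iterate (19). This gives $|q_n|\le B_0W_n$.

Next apply the first inequality of (19) to $(u-r_1x)/B$. By (17), with a new constant $C_B$,

$$|\rho_0u_n|\le B(|b|n+C_B)W_{n-1}\le B|\rho_0|W_n$$

for large $K$. This closes the induction.

Thus $u_n,\gamma_n=O(v_n)$, where $v_n=\lambda^nn!\,n^t$, for some real $t$.

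### Step 2. A first-order recurrence

Assume $u_n,\gamma_n=O(v_n)$ for an arbitrary real $t$. For fixed real $t,t'$ and positive integers $k,k'$,

$$\sum_{m=k}^{n-k'}\binom nm^{-1}m^{t'}(n-m)^t=O\big(n^{t-k}+n^{t'-k'}\big).\tag{20}$$

To see this, split the sum at $n/2$ and use $\binom nm^{-1}\le Cn^{-k}m^k2^{-m}$ for $k\le m\le n/2$.

Give $x^2\mathbb C[[x]]$ the possibly infinite norm $\sup_mm|f_m|/v_m$. If $f$ has norm at most $1$, then (20) gives

$$|(Df)_n|\le(|\rho_0|+C/n)\,v_n/n.$$

Since $D$ raises the order in $x$, the operator $D^l$ has norm at most

$$\prod_{n=3}^{l+2}(|\rho_0|+C/n)=O\big((1+l)^{C'}|\rho_0|^l\big).$$

The series $Dx$ has finite norm, and $\sum_{k\ge2}c_{k,l}x^k$ has norm $O(\rho_1^{-l})$. As $\rho_1>|\rho_0|$, summing over $l$ yields

$$q_n=O(v_n/n).\tag{21}$$

By (20), the terms $2\le m\le n-3$ of $(Du)_n$ contribute $O(v_n/n^2)$. The remaining terms give

$$\rho_0u_n=\big(a+b(n-1)\big)u_{n-1}+s\gamma_2\,n\,u_{n-2}+(1+s)r_1\gamma_{n-1}+O(v_n/n^2).$$

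The same relation at $n-1$ shows that $bn\,u_{n-2}=\rho_0u_{n-1}+O(v_n/n^2)$. By (21), $\gamma_{n-1}=u_{n-1}+O(v_n/n^2)$. Therefore

$$\rho_0u_n=b\,(n-1+\sigma)\,u_{n-1}+O(v_n/n^2).\tag{22}$$

### Step 3. Bootstrapping

For large $n$ put $Z_n=u_n/\big((b/\rho_0)^n\Gamma(n+\sigma)\big)$. Let $H(\tau)$ be the assertion that

$$u_n,\ \gamma_n=O\big(\lambda^n|\Gamma(n+\sigma)|\,n^\tau\big).$$

By (22), $H(\tau)$ implies $Z_n-Z_{n-1}=O(n^{\tau-2})$. If $\tau>1$, summing and using (21) gives $H(\tau-1)$.

Step 1 gives $H(\tau)$ for a large half-integer $\tau$, so $H(\frac12)$ holds. Then $Z_n$ converges to some $\Lambda$, and $H(0)$ holds. Hence $Z_n=\Lambda+O(1/n)$. With (21), this is the asymptotic formula.

If $\Lambda=0$, summing from infinity shows that $H(\tau)$ implies $H(\tau-1)$ also for $\tau\le0$. In that case $u_n=O(\lambda^nn!\,n^{-t})$ for every $t$.

Now assume the positivity hypotheses. By induction, $\gamma$ has nonnegative coefficients and $-D$ preserves nonnegativity on $x\mathbb R[[x]]$. So $u_n\ge r_n\ge0$, and

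$$u_n\ge\lambda\,(n-1-1/|s|)\,u_{n-1}.$$

Start from an index $k$ with $r_k>0$ and $|s|k>1$. We obtain $u_n\ge C^{-1}\lambda^n\Gamma(n-1/|s|)$ for $n\ge k$, which rules out $\Lambda=0$. Since $b/\rho_0>0$ and $\sigma$ is real, $\Lambda>0$. ∎

## 6. Kernels satisfying (K)

### 6.1 The Hihn–Yeats equation

Suppose $s$ and the $A_k$ are real. Suppose the $A_k$ are holomorphic for $\operatorname{Re}\rho\in\Delta$, with a bound $M^k$ over each compact subinterval of $\Delta$.

Then $(A_k(\rho)-A_k(0))/\rho$ is square integrable on vertical lines, uniformly over such subintervals. By the Paley–Wiener theorem it equals $\int e^{\rho y}g_k(y)\,dy$ for a real function $g_k$. For each $\eta\in\Delta$, the norm $\|e^{\eta y}g_k\|_{L^2}$ grows at most geometrically in $k$.

Cauchy–Schwarz, using two nearby values of $\eta$, gives the same for the $L^1$ norm. So (K) holds with $K_{k,\emptyset}=A_k(0)\delta_0$ and $K_{k,\{e\}}=g_k\,dy$.

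### 6.2 The Wess–Zumino equation

For $q\in\mathbb R^4\setminus\{0\}$ and a fixed unit vector $q_0$, consider

$$G(\log q^2)=1+\frac x{\pi^2}\int d^4k\left[\frac1{k^2(k+q)^2\,G(\log k^2)\,G(\log(k+q)^2)}-(q\to q_0)\right].\tag{23}$$

Its formal version [BC] is (1) with two places of exponent $-1$ and $A=-H$, where

$$H(\rho_1,\rho_2)=\frac{\Gamma(1+\rho_1)\Gamma(1+\rho_2)\Gamma(1-\rho_1-\rho_2)}{\Gamma(1-\rho_1)\Gamma(1-\rho_2)\Gamma(2+\rho_1+\rho_2)}.$$

Here $s=-3$ and $b=3$.

**Corollary 4.** *The Borel transform of the chord diagram series for (23) is holomorphic on $|\operatorname{Re}\zeta|<\frac13$. Its Borel sums in the two imaginary directions satisfy (23) for every $q\ne0$, on discs of $x$ independent of $q$.*

*Proof.* We verify (K) with $\Delta=(-1,1)$. The classical beta integral over the complex field [GGR] gives, for $\operatorname{Re}\rho_j>-\frac12$ and $\operatorname{Re}(\rho_1+\rho_2)<0$,

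$$H=\frac1\pi\int_{\mathbb C}\frac{e^{\rho\cdot y}}{u(1-u)}\,d^2u,\qquad y_1=\log|u|^2,\quad y_2=\log|1-u|^2.$$

Suppose a density has mean zero on circles about $0$. Integrating by parts in the angle replaces it by an angular antiderivative times $-\rho_2\cdot2\operatorname{Im}u/|1-u|^2$. For circles about $1$ the corresponding factor is $\rho_1\cdot2\operatorname{Im}u/|u|^2$.

Apply this to the singular part $1/u$ on $|u|<\frac13$, and to $1/(1-u)$ on $|1-u|<\frac13$. Both become bounded densities.

On $|u|>3$, the density $1/(u(1-u))=-\sum_{n\ge2}u^{-n}$ has mean zero on circles about $0$. One integration by parts turns it into

$$\rho_2\big(g(u)+O(|u|^{-4})\big),\qquad g(u)=\frac{i\operatorname{Im}u}{u^2|u|^2}.$$

Up to $O((1+|u|)^{-4})$, we may replace $1_{|u|>3}\,g(u)$ by $1_{|u-1|>3}\,g(u-1)$. As $g$ is odd, the latter has mean zero on circles about $1$. A second integration by parts gives $\rho_1\rho_2$ times a density that is $O(|u|^{-4})$.

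Thus $H=\sum_S\rho^S\int e^{\rho\cdot y}m_S(u)\,d^2u$ with $m_S=O((1+|u|)^{-4})$. These densities integrate $|u|^{2\eta}$ and $|1-u|^{2\eta}$ for $|\eta|<1$. Since $H$ is real for real $\rho$, we may take their real parts. Pushing forward to $y$ and changing sign proves (K), so Theorem A applies.

It remains to pass from (2) to (23). Let $f_1,f_2$ be $C^1$ functions with $f_j,f_j'=O(e^{|y|/10})$. We claim that

$$\frac1{\pi^2}\int d^4k\left[\frac{f_1(\log k^2)f_2(\log(k+q)^2)}{k^2(k+q)^2}-(q\to q_0)\right]=\int_0^{\log q^2}\!dL\sum_S\int\partial_y^S\big[f_1(L+y_1)f_2(L+y_2)\big]K_S(dy).$$

The left integrand is $O(|k|^{-5+2/5})$ at infinity, and both sides converge absolutely.

For $f_j=e^{\rho_jy}$ with small negative $\operatorname{Re}\rho_j$, the identity is the standard one-loop formula that defines $H$. By continuity it holds for imaginary $\rho_j$. Fourier inversion extends it to test functions. Truncation, mollification and dominated convergence extend it to all $f_j$ as above.

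Choose $\varepsilon\le\frac1{10}$ in Theorem A and take $f_1=f_2=1/G^\pm$. Integrating (2) from $0$ to $\log q^2$ now gives (23). ∎
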